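\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{ess\,osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Lipschitz regularity in time for widely\\ degenerate parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that locally bounded weak solutions of
\[
u_t-\dv\left((|Du|-\nu)_+^{p-1}\frac{Du}{|Du|}\right)=f,\qquad 1<p<\infty,\quad \nu\ge0,
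\]
have a locally bounded time derivative whenever $f$ is bounded and Dini continuous either in space or in time. The result holds for the gradient flow of any convex integrand $F(x,\xi)$ that is measurable in $x$, of class $C^{1,\alpha}$ in $\xi$, and satisfies standard growth and ellipticity conditions outside a ball. It also holds for all spatially Lipschitz solutions of $u_t-\dv DG(Du)=f$, where $G$ is an arbitrary convex function of class $C^{1,\alpha}_{loc}$. Thus Lipschitz continuity in time is a consequence of convexity and requires no ellipticity at bounded gradients. The main tool is a Caccioppoli inequality for the rising sun envelope of the solution in the time variable. Examples show that $u_t$ may be discontinuous, and that its boundedness can fail if $f$ is merely continuous, if $D_\xi F$ is merely uniformly continuous in $\xi$, or if the vector field has no potential.
\end{abstract}

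\section{Introduction and statement of the results}

This paper concerns the time derivative of weak solutions $u:\Omega_T\to\R$ to the widely degenerate equation
\begin{equation}\label{eq:model}
u_t-\dv\left((|Du|-\nu)_+^{p-1}\frac{Du}{|Du|}\right)=f\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, $1<p<\infty$ and $\nu\ge0$. The diffusion vanishes wherever $|Du|\le\nu$. In particular, if $f=0$, every $\nu$-Lipschitz function of $x$ is a solution, so there is no smoothing in space beyond Lipschitz continuity.

The elliptic version of \eqref{eq:model} comes from congested transport \cite{BCS}; see \cite{CF} for its regularity theory. For the parabolic equation with $p\ge2$, Ambrosio and Passarelli di Napoli \cite{AP} proved that a nonlinear function of $Du$ is weakly differentiable in space if $f\in L^\vartheta(0,T;W^{1,\vartheta}(\Omega))$ for suitable $\vartheta$. They deduced that $u_t$ exists and belongs to $L^{\min\{\vartheta,p'\}}_{loc}(\Omega_T)$. Higher differentiability under weaker assumptions on $f$ was obtained in \cite{GP,Amb}, and the continuity of the flux in \cite{BDGP,Str}. As far as we know, no interior bound for $\sup|u_t|$ has been published for $\nu>0$, even when $f=0$.

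More is known for $\nu=0$, that is, for the evolutionary $p$-Laplacian. Global bounds for $u_t$ follow from homogeneity \cite{BC}, and local Sobolev estimates are given in \cite{Lind,FS}. Lee, Lian, Yun and Zhang \cite{LLYZ} proved by Bernstein's method that local solutions of $u_t=\Delta_pu$ have a bounded time derivative for $p>2$. Very recently H.~Kim and S.~Kim \cite{KK} extended this to every $p>1$, and T.~Kim and Yun \cite{KY} showed that $u_t$ is H\"older continuous for $p>2$. These results concern an operator with constant coefficients that degenerates at a single point.

We show that the boundedness of $u_t$ is a much more general fact. Consider
\begin{equation}\label{eq:main}
u_t-\dv A(x,Du)=f\quad\text{in }\Omega_T,\qquad A:=D_\xi F,
\end{equation}
where $F:\Omega\times\R^n\to[0,\infty)$ is measurable in $x$ and
\begin{equation}\label{eq:H0}
\xi\mapsto F(x,\xi)\ \text{ is convex and of class }C^1,\qquad F(x,0)=0.
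\end{equation}
We assume that there are $L\ge1$, $\mu\ge0$ and $0<\alpha<\min\{1,p-1\}$ such that, for all $x\in\Omega$ and $\xi\ne\eta$,
\begin{align}
|A(x,\xi)-A(x,\eta)|&\le L\mu^{p-1-\alpha}|\xi-\eta|^\alpha+L(|\xi|+|\eta|)^{p-2}|\xi-\eta|,\label{eq:H1}\\
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle&\ge L^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\qquad\text{if }|\xi|>\mu.\label{eq:H2}
\end{align}
So, inside the ball of radius $\mu$, the integrand is only required to be convex with a H\"older continuous gradient. Equation \eqref{eq:model} is the main example, with $\mu=2\nu$.

The datum $f$ is always locally bounded. On a cylinder $Q_{R,S}=B_R(x_0)\times(t_0-S,t_0+S)$ we measure its regularity by the mixed modulus
\[
\omega_f(r):=\sup|f(x,t)-f(x,s)-f(y,t)+f(y,s)|,
\]
where the supremum is over $(x,t),(y,s)\in Q_{R,S}$ with $|x-y|\le rR$ and $|t-s|\le rS$. Our assumption is
\begin{equation}\label{eq:dini}
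\int_0^1\omega_f(r)\,\frac{dr}{r}<\infty.
\end{equation}
It holds if $f$ is Dini continuous in $x$ uniformly in $t$, or in $t$ uniformly in $x$, or is a sum of two such functions. Our main result is the following theorem; the notation and the notion of solution are explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $F$ satisfy \eqref{eq:H0}--\eqref{eq:H2}, and let $u$ be a locally bounded weak solution of \eqref{eq:main}. Assume that \eqref{eq:dini} holds on a cylinder $Q_{R,S}\Subset\Omega_T$. Then
\[
u_t\in L^\infty(Q_{R/2,S/2}).
\]
Moreover, setting $K:=\osc_{Q_{R,S}}u+\mu R+S\sup_{Q_{R,S}}|f|$, we have
\begin{equation}\label{eq:estimate}
\|u_t\|_{L^\infty(Q_{R/2,S/2})}\le c\left(\frac{K}{S}+\frac{K^{p-1}}{R^p}+\int_0^1\omega_f(r)\,\frac{dr}{r}\right),
\end{equation}
where $c$ depends only on $n$, $p$, $L$ and $\alpha$.
\end{thm}

For $p>2n/(n+2)$, every weak solution is locally bounded \cite[Chapter V]{DiB}. No bound on $Du$ is assumed in Theorem~\ref{thm:main}, and with measurable coefficients none is available. If such a bound is known, all growth and ellipticity conditions can be dropped.

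\begin{thm}\label{thm:convex}
Let $G\in C^{1,\alpha}_{loc}(\R^n)$ be convex, for some $\alpha>0$, and let $f$ satisfy \eqref{eq:dini} on every cylinder compactly contained in $\Omega_T$. If $u$ is a weak solution of
\[
u_t-\dv DG(Du)=f\qquad\text{in }\Omega_T
\]
with $Du\in L^\infty_{loc}(\Omega_T,\R^n)$, then $u_t\in L^\infty_{loc}(\Omega_T)$.
\end{thm}

This covers, for instance, the orthotropic integrands $\sum_i(|\xi_i|-\nu_i)_+^{p_i}$ with arbitrary $p_i>1$ and $\nu_i\ge0$, whose degeneracy set is unbounded.

In both theorems, almost every slice $u(\cdot,t)$ solves the corresponding elliptic equation with a right-hand side that is locally bounded, uniformly in $t$. Hence \emph{every interior estimate for the elliptic equation with bounded data holds for the parabolic equation, locally uniformly in time}. For the $p$-Laplacian this principle was put forward in \cite{LLYZ}.

The results are sharp in four respects, as we show in Section~\ref{sec:sharp}.
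\begin{itemize}
\item For every $p>1$ and $\nu>0$, the time derivative of a solution to \eqref{eq:model} with $f=0$ can jump.
\item Condition \eqref{eq:dini} cannot be relaxed to $\omega_f(r)\le c/\log(1/r)$.
\item In \eqref{eq:H1}, H\"older continuity cannot be relaxed to uniform continuity.
\item Theorem~\ref{thm:main} fails for monotone fields that satisfy \eqref{eq:H1} and \eqref{eq:H2} but have no potential.
\end{itemize}
We do not treat systems, nor non-differentiable integrands such as the total variation.

Let us describe the proof. Formally, $u_t$ solves a linear equation whose coefficient matrix may vanish on open sets, so the Sobolev inequality is of no use. We never differentiate the equation. Suppose that the increments of $u$ over a fixed time step $h$ have slope at most $\lambda$, and set
\[
g(x,t):=\max_{0\le s\le h}\big(u(x,t+s)-u(x,t)-\lambda s\big).
\]
For fixed $x$, the set $\{g>0\}$ is the shadow in the rising sun lemma of F.~Riesz \cite{Riesz}. We test the equation with a time difference of $g$. The principal term then has a favourable sign by convexity alone, and we obtain a Caccioppoli inequality that bounds $\int(u_t-\lambda)_+^2$ by a small multiple of $|\{g>0\}|$. Consequently, a slight increase of $\lambda$ halves the measure of the shadow. After about $\log(1/h)$ such steps, the H\"older continuity of $u$ forces $g\ll h^2$, and we can start again with the step $h^2$. The total increase of $\lambda$ along $h,h^2,h^4,\dots$ is controlled by the integral in \eqref{eq:dini}.

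The closest earlier work is \cite{KK}. There too, short time increments are estimated by longer ones, and continuity is used to pass from an integral bound on the excess to a pointwise bound. The energy estimate in \cite{KK} is a different one, based on an intermediate time variable. Our test function is suggested by Brock's continuous Steiner symmetrization \cite{Brock}, applied in the time variable and in one direction.

\subsection{Motivation}

For $p=2$, equation \eqref{eq:model} models the filtration of a gas that moves only when the pressure gradient exceeds a threshold; see \cite{Akh} and \cite[Section 1.1]{AP}. The unknown is the squared pressure, and $\{|Du|\le\nu\}$ is the stagnant zone. In a heterogeneous rock both the permeability and the threshold are discontinuous, which leads to the field
\begin{equation}\label{eq:field}
A(x,\xi)=k(x)\,(|\xi|-\nu(x))_+^{p-1}\frac{\xi}{|\xi|},\qquad 0<k_0\le k(x)\le k_1,\quad0\le\nu(x)\le\frac\mu2,
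\end{equation}
with $k$ and $\nu$ measurable. Theorem~\ref{thm:main} applies to \eqref{eq:field} and says that the pressure changes at a bounded rate. It also limits the speed at which a stagnant zone can be invaded.

\begin{cor}\label{cor:front}
Let $\nu>0$ and let $u$ be a locally bounded weak solution of \eqref{eq:model} with $f=0$. Let $Q=B_r(x_1)\times(t_1,t_2)\Subset\Omega_T$, so that $M:=\|u_t\|_{L^\infty(Q)}$ is finite. If $u(\cdot,t_1)$ is $(\nu-\delta)$-Lipschitz in $B_r(x_1)$ for some $\delta\in(0,\nu]$, then
\[
u(x,t)=u(x,t_1)\qquad\text{whenever}\quad t_1<t<t_2\ \text{ and }\ |x-x_1|<r-\frac M\delta\,(t-t_1).
\]
\end{cor}

The speed $M/\delta$ is optimal, by Example~\ref{ex:wave}.

\medskip
The rest of the paper is arranged as follows. Section~\ref{sec:prelim} collects the algebraic inequalities and the properties of the rising sun envelope. Section~\ref{sec:apriori} contains the \emph{a priori} estimates, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Theorem~\ref{thm:convex} and Corollary~\ref{cor:front} are proved in Section~\ref{sec:cons}, and the examples are given in Section~\ref{sec:sharp}.

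\section{Notations and preliminaries}\label{sec:prelim}

Unless stated otherwise, $c,c_1,c_2,\dots$ are positive constants depending only on $n,p,L,\alpha$, and $c$ may change from line to line. We write $z=(x,t)$, and $D$ is the spatial gradient. Besides the cylinders $Q_{R,S}$, which always have the centre $(x_0,t_0)$, we use
\[
\C_r:=B_r(0)\times(-r,r).
\]
We usually omit the variable $x$ in $F$ and $A$, and we set
\[
\D(\xi,\eta):=\langle A(\xi)-A(\eta),\xi-\eta\rangle\ge0,\qquad N:=\max\{2,p\},\qquad\kappa:=\min\left\{\frac\alpha2,\frac1p\right\}.
\]
Note that $A(0)=0$. If \eqref{eq:H1} and \eqref{eq:H2} hold for some $\mu$, they hold for every larger $\mu$.

\begin{lem}\label{lem:alg}
Assume \eqref{eq:H0}--\eqref{eq:H2} with $\mu=1$. For all $\xi,\eta\in\R^n$ and $s>0$ we have
\begin{gather}
|A(\xi)|\le c(1+|\xi|^{p-1}),\qquad\langle A(\xi),\xi\rangle\ge L^{-1}(|\xi|^p-1),\label{eq:a1}\\
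0\le F(\eta)-F(\xi)-\langle A(\xi),\eta-\xi\rangle\le\D(\xi,\eta),\label{eq:a2}\\
|A(\eta)-A(\xi)|\le s^{-1}\D(\xi,\eta)+c\,(s^\alpha+s^{p-1})+c\,\mathbf 1_{\{p>2\}}|\xi|^{p-2}s.\label{eq:a3}
\end{gather}
If $p>2$, then also
\begin{equation}\label{eq:a4}
|A(\xi)|\,|\eta-\xi|\le s|\xi|^p+c\,(1+s^{-1})\D(\xi,\eta)+c.
\end{equation}
\end{lem}

\begin{proof}
To get \eqref{eq:a1}, take $\eta=0$ in \eqref{eq:H1} and \eqref{eq:H2}. Inequality \eqref{eq:a2} is convexity. For $y\in\R^n$, adding
\begin{gather*}
F(\eta)\ge F(\xi)+\langle A(\xi),\eta-\xi\rangle,\qquad F(\xi+y)\ge F(\eta)+\langle A(\eta),\xi+y-\eta\rangle,\\
F(\xi)\ge F(\xi+y)-\langle A(\xi+y),y\rangle
\end{gather*}
gives
\[
\langle A(\eta)-A(\xi),y\rangle\le\D(\xi,\eta)+|A(\xi+y)-A(\xi)|\,|y|.
\]
Using \eqref{eq:H1} and maximizing over $|y|=s$, we obtain \eqref{eq:a3}.

Let $p>2$. If $|\xi|>1$, then \eqref{eq:a1} and \eqref{eq:H2} give $|A(\xi)||\eta-\xi|\le c|\xi|^{p/2}\D^{1/2}$, and \eqref{eq:a4} follows from Young's inequality. If $|\xi|\le1$, then $|A(\xi)|\le c$. In this case either $|\eta-\xi|\le2$, or $|\eta|>1$ and $|\eta-\xi|\le|\eta-\xi|^p\le L\D$.
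\end{proof}

\begin{lem}\label{lem:model}
The field \eqref{eq:field}, with potential $F=\frac{k(x)}p(|\xi|-\nu(x))_+^p$, satisfies \eqref{eq:H0}--\eqref{eq:H2} for any $0<\alpha<\min\{1,p-1\}$, with $L$ depending only on $p,k_0,k_1$.
\end{lem}

\begin{proof}
At any point $y\neq0$ with $|y|\ge3\mu/4$, the eigenvalues of $D_\xi A$ are comparable to $|y|^{p-2}$. By symmetry we may assume $|\xi|\ge|\eta|$. If $|\xi|>\mu$, the segment from $\xi$ to $\xi':=\xi+(\eta-\xi)/8$ lies in $\{\frac34|\xi|\le|y|\le|\xi|\}$. By monotonicity $\D(\xi,\eta)\ge\langle A(\xi)-A(\xi'),\xi-\eta\rangle$, and \eqref{eq:H2} follows.

For $p\ge2$ we have $|D_\xi A(y)|\le c|y|^{p-2}$ a.e., which gives \eqref{eq:H1}. For $p<2$ we have $|A(\xi)-A(\eta)|\le c|\xi-\eta|^{p-1}$, which gives \eqref{eq:H1} if $|\xi|\le\mu$ or $|\xi-\eta|\ge|\xi|/4$. In the remaining case the whole segment from $\xi$ to $\eta$ lies in $\{\frac34|\xi|\le|y|\le|\xi|\}$, and we integrate $D_\xi A$ along it.
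\end{proof}

We need two facts about the elliptic operator. The first is the classical H\"older estimate, which only requires \eqref{eq:a1}; see \cite[Chapter 4, Theorem 1.1]{LU} or \cite[Chapter 7]{Giu}.

\begin{lem}\label{lem:holder}
Let $\mu=1$. If $w\in W^{1,p}(B_1)$ satisfies $|w|\le1$ and $|\dv A(x,Dw)|\le2$ in the sense of distributions, then $|w(x)-w(y)|\le c|x-y|^\beta$ in $B_{1/2}$, for some $\beta=\beta(n,p,L,\alpha)\in(0,1)$.
\end{lem}

\begin{lem}\label{lem:max}
Let $B$ be a ball. If $w_1,w_2\in W^{1,p}(B)$ satisfy $-\dv A(x,Dw_i)\le2$, then so does $\max\{w_1,w_2\}$.
\end{lem}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(B)$ and $\theta=\min\{1,(w_1-w_2)_+/\delta\}$. Test the two inequalities with $\theta\varphi$ and $(1-\theta)\varphi$, and add them. The term $\varphi\langle A(Dw_1)-A(Dw_2),D\theta\rangle$ is non-negative. Discard it and let $\delta\downarrow0$.
\end{proof}

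The next statement is a special case of \cite[Lemma 6.1]{Giu}.

\begin{lem}\label{lem:iter}
If $\Psi:[a,b]\to[0,\infty)$ is bounded and $\Psi(\theta_1)\le\frac12\Psi(\theta_2)+H(\theta_2-\theta_1)^{-p}$ whenever $a\le\theta_1<\theta_2\le b$, then $\Psi(a)\le c(p)H(b-a)^{-p}$.
\end{lem}

\begin{defn}
A function $u\in C^0((0,T);L^2_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ is a \emph{weak solution} of \eqref{eq:main} if
\[
\int_{\Omega_T}\big(-u\varphi_t+\langle A(x,Du),D\varphi\rangle\big)\,dz=\int_{\Omega_T}f\varphi\,dz\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\]
In Theorem~\ref{thm:convex} we use this definition with $p=2$.
\end{defn}

Since $A$ is monotone, the usual comparison principle holds: two solutions in the energy class on a cylinder are ordered if their right-hand sides and their values on the parabolic boundary are ordered.

\subsection{The rising sun envelope}

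\begin{lem}\label{lem:sun}
Let $I$ be a bounded open interval, $h>0$, and let $v$ be Lipschitz on $I+[0,h]$. For $t\in I$ set $\bar v(t):=\max_{0\le s\le h}v(t+s)$ and $g:=\bar v-v$.
\begin{itemize}
\item[$(a)$] If $v(t+h)\le v(t)$ for all $t\in I$, then $v'g'=-|g'|^2$ and $(v')_+\le|g'|$ a.e.\ in $I$.
\item[$(b)$] For every $\eps>0$,
\[
\big|\{t\in I:\ v(t+s)-v(t)>\eps s\text{ for some }s\in(0,h]\}\big|\le\frac c{\eps^2}\int_{I+[0,h]}(v')_+^2\,dt.
\]
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ The function $\bar v$ is Lipschitz. For $t<t'$ in $I$ with $t'-t\le h$, the hypothesis gives
\[
\bar v(t)=\max\Big\{\max_{[t,t']}v,\ \bar v(t')\Big\}.
\]
Hence $\bar v$ is non-increasing, and it is locally constant on $\{g>0\}$. Thus $g'\le-v'$ a.e., with equality on $\{g>0\}$, while $g'=0$ a.e.\ on $\{g=0\}$. Both claims follow.

$(b)$ By Jensen's inequality, the maximal function of $(v')_+^2\mathbf 1_{I+[0,h]}$ exceeds $\eps^2$ on the set in question. Apply the weak type $(1,1)$ inequality.
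\end{proof}

\section{\emph{A priori} estimates}\label{sec:apriori}

Throughout this section $F$ satisfies \eqref{eq:H0}--\eqref{eq:H2} with $\mu=1$. We begin with an elliptic lemma: if a subsolution lies slightly above a solution, then their fluxes are close, on average over the set where the two functions differ.

\begin{lem}\label{lem:flux}
Let $r,\ell>0$ and $w,\bar w\in W^{1,p}(B_{r+\ell})$. Suppose that $|w|\le1$, that $g:=\bar w-w$ satisfies $0\le g\le2$, and that
\[
|\dv A(x,Dw)|\le2,\qquad-\dv A(x,D\bar w)\le2.
\]
Then
\[
\int_{B_r}\big(|A(D\bar w)-A(Dw)|+\D(Dw,D\bar w)\big)\,dx\le c\,(1+\ell^{-N})\int_{B_{r+\ell}}g^\kappa\,dx.
\]
\end{lem}

\begin{proof}
We may assume $\ell\le1$. Write $\sigma=A(Dw)$, $\Sigma=A(D\bar w)-\sigma$ and $\D=\langle\Sigma,Dg\rangle$. Both $\Sigma$ and $\D$ vanish a.e.\ on $\{g=0\}$, so all integrals below can be taken over $\{g>0\}$. Choose $\zeta\in C_0^\infty(B_{r+\ell};[0,1])$ with $\zeta=1$ on $B_r$ and $|D\zeta|\le2/\ell$, and set
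\[
I:=\int\zeta^Ng^{\kappa-1}\D\,dx,\qquad J:=\mathbf 1_{\{p>2\}}\int\zeta^pg^{1+\kappa}|Dw|^p\,dx,\qquad P:=\ell^{-N}\int_{B_{r+\ell}}g^\kappa\,dx.
\]
Test $-\dv\Sigma\le4$ with $\zeta^N((g+\delta)^\kappa-\delta^\kappa)$ and let $\delta\downarrow0$. By monotone convergence,
\[
\kappa I\le4P+\frac{2N}\ell\int\zeta^{N-1}g^\kappa|\Sigma|\,dx<\infty.
\]
Where $\zeta g>0$, apply \eqref{eq:a3} with $\xi=Dw$ and $s=4Ng/(\kappa\ell\zeta)$. Since $\alpha<p-1\le N-1$, we find
\[
\kappa I\le\frac\kappa2I+cP+c\,\mathbf 1_{\{p>2\}}\int\ell^{-2}\zeta^{p-2}g^{1+\kappa}|Dw|^{p-2}\,dx.
\]
By Young's inequality, for every $\eps>0$,
\begin{equation}\label{eq:IJ}
I\le\eps J+c(\eps)P.
\end{equation}
If $p>2$, we test the equation for $w$ with $w\zeta^pg^{1+\kappa}$. By \eqref{eq:a1},
\[
J\le cP+c\int\zeta^pg^\kappa|\sigma||Dg|\,dx+\frac c\ell\int\zeta^{p-1}g^{1+\kappa}|Dw|^{p-1}\,dx.
\]
We estimate the first integral by \eqref{eq:a4}, with $s$ a small multiple of $g$, and the second by Young's inequality. This gives $J\le\frac12J+c(I+P)$. Together with \eqref{eq:IJ} for small $\eps$, it yields
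\begin{equation}\label{eq:IJP}
I+J\le cP
\end{equation}
for every $p>1$.

Finally, we use \eqref{eq:a3} with $s=g^{1-\kappa}\le2$. Observe that $\alpha(1-\kappa)\ge\kappa$. For $p>2$ we also have $1-(p-1)\kappa\ge\kappa$ and, by Young's inequality,
\[
|Dw|^{p-2}g^{1-\kappa}\le g^{1+\kappa}|Dw|^p+g^{1-(p-1)\kappa}.
\]
Therefore
\[
|\Sigma|+\D\le c\big(g^{\kappa-1}\D+g^\kappa+\mathbf 1_{\{p>2\}}g^{1+\kappa}|Dw|^p\big).
\]
Integrating over $B_r$ and using \eqref{eq:IJP}, we conclude.
\end{proof}

In the rest of this section $R_0\ge10$, and $u$ is a weak solution of \eqref{eq:main} in $\C_{2R_0}$ such that
\begin{equation}\label{eq:norm}
|u|\le1,\qquad|u_t|\le1,\qquad|f|\le1.
\end{equation}
No constant will depend on $R_0$. By \eqref{eq:norm}, we have $|\dv A(x,Du(\cdot,t))|\le2$ for a.e.\ $t$. By Lemma~\ref{lem:holder}, $u$ has a representative that is $1$-Lipschitz in $t$ and satisfies
\begin{equation}\label{eq:hold}
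|u(z)-u(z')|\le c\,|z-z'|^\beta\qquad\text{for }z,z'\in\C_{2R_0-1}.
\end{equation}
For $\lambda\ge0$ and $0<h\le8$, we define on $\C_{R_0}$
\[
g_{\lambda,h}(x,t):=\max_{0\le s\le h}\big(u(x,t+s)-u(x,t)-\lambda s\big),\qquad E_{\lambda,h}:=\{g_{\lambda,h}>0\}.
\]
Then $0\le g_{\lambda,h}\le\min\{2,h\}$, and $g_{\lambda,h}$ is $2$-Lipschitz in $t$ and satisfies \eqref{eq:hold} with a larger constant. If $\lambda\ge1$, then $E_{\lambda,h}$ is empty.

\begin{defn}
The pair $(\lambda,h)$ is \emph{admissible in} $\C_r$, where $r\le R_0$, if
\[
u(x,t+h)-u(x,t)\le\lambda h\qquad\text{for all }(x,t)\in\C_r.
\]
\end{defn}

Admissibility is preserved when $\lambda$ increases. The following Caccioppoli inequality is the key estimate of the paper. We abbreviate
\[
\Theta(\ell):=\ell^{-1}+\ell^{-N-2}.
\]

\begin{prop}\label{prop:cacc}
Let $r,\ell>0$ with $r+2\ell\le R_0$, and let $(\lambda,h)$ be admissible in $\C_{r+2\ell}$. Suppose that $|f(x,t)-a(x)|\le\gamma$ in $\C_{r+2\ell}$ for a measurable function $a$ with $|a|\le1$. Then
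\begin{equation}\label{eq:cacc}
\int_{\C_r}(u_t-\lambda)_+^2\,dz\le c\,\big(\gamma^2+\Theta(\ell)h^\kappa\big)\,|E_{\lambda,h}\cap\C_{r+2\ell}|.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\lambda\le1$. Set $v:=u-\lambda t$, $g:=g_{\lambda,h}$, $E:=E_{\lambda,h}\cap\C_{r+2\ell}$ and $\sigma:=A(Du)$. Choose $\chi\in C_0^\infty(\C_{r+\ell};[0,1])$ equal to $1$ on $\C_r$, whose space-time derivatives of order $j=1,2$ are bounded by $c\ell^{-j}$.

For a large integer $m$, let $\tau:=h/m$ and
\[
\bar v(x,t):=\max_{0\le j\le m}v(x,t+j\tau),\qquad g_\tau:=\bar v-v,\qquad\bar\sigma:=A(D\bar v).
\]
Then $0\le g_\tau\le g$, the functions $g_\tau$ are $2$-Lipschitz in $t$, and $g_\tau\to g$ uniformly as $m\to\infty$. For any function $\Phi$ we write $\Phi^\pm(x,t):=\Phi(x,t\pm\tau)$. With $\chi_\tau:=(\chi^+-\chi)/\tau$, which is compactly supported in $\C_{r+\ell}$ for large $m$, we have the summation by parts formula
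\begin{equation}\label{eq:sbp}
\int\chi\,\frac{\Phi^--\Phi}\tau\,dz=\int\chi_\tau\Phi\,dz.
\end{equation}
Since $u_t$ is bounded,
\begin{equation}\label{eq:weak}
\int\big((u_t-f)\varphi+\langle\sigma,D\varphi\rangle\big)\,dz=0
\end{equation}
for every compactly supported $\varphi$ with $\varphi,D\varphi\in L^p$. We shall use \eqref{eq:weak} with
\[
\varphi_1:=\chi\,\frac{g_\tau^--g_\tau}\tau\qquad\text{and}\qquad\varphi_2:=\chi_\tau g_\tau.
\]

\smallskip\noindent\emph{The principal term.} Admissibility means that $v(x,t+m\tau)\le v(x,t)$. Hence the index $j=m$ can be omitted in the definition of $\bar v$, and
\begin{equation}\label{eq:rec}
\bar v^-=\max\{v^-,\bar v\}\qquad\text{in }\C_{r+2\ell}.
\end{equation}
Set $w:=\min\{v^-,\bar v\}$. By \eqref{eq:rec}, we have $w+\bar v^-=v^-+\bar v$, that is,
\[
v-w=g_\tau^--g_\tau.
\]
Since $w$ and $\bar v^-$ are the minimum and the maximum of $v^-$ and $\bar v$, we also have
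\[
F(Dw)+F(D\bar v^-)=F(Dv^-)+F(D\bar v)\qquad\text{a.e.}
\]
Put $\mathcal G:=F(D\bar v)-F(Dv)$. By the convexity of $F$ and the last two identities,
\begin{equation}\label{eq:key}
\langle\sigma,D(g_\tau^--g_\tau)\rangle\ge F(Dv)-F(Dw)=\mathcal G^--\mathcal G\qquad\text{a.e.}
\end{equation}
Write $\D:=\D(Dv,D\bar v)$. By \eqref{eq:a2}, $|\mathcal G-\langle\sigma,Dg_\tau\rangle|\le\D$. Thus \eqref{eq:key} and \eqref{eq:sbp} give
\begin{equation}\label{eq:T1}
\int\chi\,\frac{\langle\sigma,D(g_\tau^--g_\tau)\rangle}\tau\,dz\ge\int\chi_\tau\mathcal G\,dz\ge\int\chi_\tau\langle\sigma,Dg_\tau\rangle\,dz-\int|\chi_\tau|\,\D\,dz.
\end{equation}

\smallskip\noindent\emph{The cut-off term.} Where $g_\tau^->0$, identity \eqref{eq:rec} gives $\bar v^-=\bar v$, so that $\bar\sigma^-=\bar\sigma$ a.e.\ on that set. Hence $\bar\sigma g_\tau^-=(\bar\sigma g_\tau)^-$, and summation by parts yields
\[
\int\langle\bar\sigma,D\chi\rangle\,\frac{g_\tau^--g_\tau}\tau\,dz=\int\langle\bar\sigma,D\chi_\tau\rangle\,g_\tau\,dz.
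\]
We replace $\bar\sigma$ by $\sigma$ on both sides. Since $|g_\tau^--g_\tau|\le2\tau$ and $g_\tau\le2$, we get
\begin{equation}\label{eq:T2}
\int\langle\sigma,D\chi\rangle\,\frac{g_\tau^--g_\tau}\tau\,dz\ge\int\langle\sigma,D\chi_\tau\rangle\,g_\tau\,dz-2\int|\bar\sigma-\sigma|\,(|D\chi|+|D\chi_\tau|)\,dz.
\end{equation}

\smallskip\noindent\emph{Conclusion.} The sum of \eqref{eq:T1} and \eqref{eq:T2} shows that
\[
\int\langle\sigma,D\varphi_1-D\varphi_2\rangle\,dz\ge-c\,(\ell^{-1}+\ell^{-2})\int_{\C_{r+\ell}}\big(|\bar\sigma-\sigma|+\D\big)\,dz.
\]
By Lemma~\ref{lem:max}, for a.e.\ $t$ we can apply Lemma~\ref{lem:flux} on the balls $B_{r+\ell}\subset B_{r+2\ell}$ to the functions
\[
u(\cdot,t)\qquad\text{and}\qquad u(\cdot,t)+g_\tau(\cdot,t)=\max_{0\le j\le m}\big(u(\cdot,t+j\tau)-\lambda j\tau\big).
\]
As $g_\tau\le h\mathbf 1_E$, it follows from \eqref{eq:weak} that
\[
\int(u_t-f)(\varphi_1-\varphi_2)\,dz\le c\,\Theta(\ell)h^\kappa|E|.
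\]
The functions $\varphi_1-\varphi_2$ are uniformly bounded and converge to $-\partial_t(\chi g)$ in the sense of distributions as $m\to\infty$. Hence they converge weakly$^*$ in $L^\infty$. Moreover, $\lambda-a(x)$ does not depend on $t$, so its integral against $\partial_t(\chi g)$ vanishes. We arrive at
\[
-\int\big(v_t-(f-a)\big)(\chi g_t+\chi_tg)\,dz\le c\,\Theta(\ell)h^\kappa|E|.
\]
By Lemma~\ref{lem:sun}$(a)$, $-v_tg_t=|g_t|^2$ a.e. Furthermore, $g_t=0$ a.e.\ outside $E$, $|v_t-(f-a)|\le4$, and $g\le2h^\kappa\mathbf 1_E$. Therefore
\[
\int\chi|g_t|^2\,dz\le\gamma\int_E\chi|g_t|\,dz+c\,\Theta(\ell)h^\kappa|E|.
\]
Now \eqref{eq:cacc} follows from Young's inequality and the bound $(u_t-\lambda)_+\le|g_t|$.
\end{proof}

We next show how to pass from one time step to a much shorter one.

\begin{prop}\label{prop:step}
There are constants $c_1,c_2$ with the following property. Let $k\in\mathbb N$, $\rho>0$, $0<h'\le h\le\min\{8,\ell\}$, and suppose that
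\[
\rho_1:=\rho+3k\ell\le R_0,\qquad d:=2^{-k/(n+2)}\rho_1\le\rho/2.
\]
Let $(\lambda,h)$ be admissible in $\C_{\rho_1}$, and let $|f(x,t)-a(x)|\le\gamma$ in $\C_{\rho_1}$, with $|a|\le1$. Then $(\lambda',h')$ is admissible in $\C_{\rho/2}$, where
\[
\lambda':=\lambda+c_1k\big(\gamma+\Theta(\ell)^{1/2}h^{\kappa/2}\big)+c_2\,\frac{d^\beta}{h'}.
\]
\end{prop}

\begin{proof}
Put $\eps:=c_1(\gamma+\Theta(\ell)^{1/2}h^{\kappa/2})$. Let $\Lambda\ge\lambda$ and $r+3\ell\le\rho_1$. By Lemma~\ref{lem:sun}$(b)$ for each fixed $x$, the inequality $h\le\ell$, and Proposition~\ref{prop:cacc},
\[
|E_{\Lambda+\eps,h}\cap\C_r|\le\frac c{\eps^2}\int_{\C_{r+\ell}}(u_t-\Lambda)_+^2\,dz\le\frac c{c_1^2}\,|E_{\Lambda,h}\cap\C_{r+3\ell}|.
\]
Choose $c_1$ so that $c/c_1^2\le\frac12$. After $k$ iterations we obtain
\[
|E_{\lambda+k\eps,h}\cap\C_\rho|\le2^{-k}|\C_{\rho_1}|<|\C_d|.
\]
For $z\in\C_{\rho/2}$, the cylinder $z+\C_d$ lies in $\C_\rho$, so it contains a zero of $g_{\lambda+k\eps,h}$. By H\"older continuity, $g_{\lambda+k\eps,h}(z)\le c_2d^\beta$. Taking $s=h'$ in the definition of this function proves the claim.
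\end{proof}

The last result of this section improves the bound $|u_t|\le1$ at the centre of a large cylinder.

\begin{prop}\label{prop:half}
There are $R_0\ge10$ and $\eps_0\in(0,1)$, depending only on $n,p,L,\alpha$, with the following property. Let $u$ be a weak solution in $\C_{2R_0}$ satisfying \eqref{eq:norm}. Suppose that $f$ is continuous and that
\[
|f|\le\eps_0,\qquad\int_0^1\gamma(r)\,\frac{dr}r\le\eps_0,\qquad\text{where }\ \gamma(r):=\sup_{\C_r}|f(x,t)-f(x,0)|.
\]
If $u(0,\cdot)$ is differentiable at $t=0$, then $|u_t(0,0)|\le\frac12$.
\end{prop}

\begin{proof}
\emph{Small scales.} Set $\Gamma:=(N+4)/\kappa$ and fix an integer $m\ge(n+2)(2\Gamma+1)/\beta$. For $j\ge0$ define
\[
r_j:=2^{-2^j},\qquad h_j:=r_j^\Gamma,\qquad k_j:=m2^j,\qquad\ell_j:=\frac{r_j}{6k_j}.
\]
Let $j\ge1$ be so large that $h_j\le\ell_j$, and suppose that $(\lambda_j,h_j)$ is admissible in $\C_{r_j}$. We apply Proposition~\ref{prop:step} with
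\[
\rho=r_j/2,\quad k=k_j,\quad\ell=\ell_j,\quad h=h_j,\quad h'=h_{j+1},\quad a=f(\cdot,0).
\]
Then $\rho_1=r_j$ and $d=r_j^{1+m/(n+2)}\le r_j/4$. The choices of $m$ and $\Gamma$ give
\[
d^\beta\le r_j^{2\Gamma+1}=h_{j+1}r_j,\qquad\Theta(\ell_j)^{1/2}h_j^{\kappa/2}\le c\,k_j^{(N+2)/2}r_j.
\]
Since $r_{j+1}\le r_j/4$, the pair $(\lambda_{j+1},h_{j+1})$ is admissible in $\C_{r_{j+1}}$, where
\begin{equation}\label{eq:lambda}
\lambda_{j+1}:=\lambda_j+c_3\,2^j\gamma(r_j)+c_3\,2^{j(N+4)/2}r_j.
\end{equation}
Fix $j_0\ge1$ such that $h_j\le\ell_j$ for all $j\ge j_0$ and
\[
c_3\sum_{j\ge j_0}2^{j(N+4)/2}r_j\le\frac1{16}.
\]
As $\gamma$ is non-decreasing and $\log(r_{j-1}/r_j)=2^{j-1}\log2$, we have
\[
\sum_{j\ge1}2^j\gamma(r_j)\le\frac2{\log2}\int_0^1\gamma(r)\,\frac{dr}r\le3\eps_0.
\]
Thus, if $3c_3\eps_0\le\frac1{16}$, the total increment in \eqref{eq:lambda} for $j\ge j_0$ is at most $\frac18$.

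\smallskip\noindent\emph{The first step.} Since $|u|\le1$, the pair $(\frac14,8)$ is admissible in $\C_{R_0}$. Let $k\ge2$ be an integer and put $R_0:=2+3k^5$. We apply Proposition~\ref{prop:step} with
\[
\rho=2,\quad\ell=k^4,\quad h=8,\quad h'=h_{j_0},\quad a=0,\quad\gamma=\eps_0.
\]
Here $d=2^{-k/(n+2)}R_0$ tends to zero as $k\to\infty$, and
\[
\lambda'\le\frac14+c_1k\eps_0+\frac ck+c_2\,\frac{d^\beta}{h_{j_0}}.
\]
We first choose $k$ so large that $d\le1$ and the last two terms add up to at most $\frac1{16}$. This fixes $R_0$. We then choose $\eps_0$ so that $c_1k\eps_0\le\frac1{16}$ and $3c_3\eps_0\le\frac1{16}$. With these choices, $(\frac38,h_{j_0})$ is admissible in $\C_1$.

It follows that $(\frac12,h_j)$ is admissible in $\C_{r_j}$ for every $j\ge j_0$. In particular $u(0,h_j)-u(0,0)\le h_j/2$, so $u_t(0,0)\le\frac12$. The lower bound follows by considering $-u$, the integrand $F(x,-\xi)$ and the datum $-f$.
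\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof has three steps. We construct comparison maps whose time derivatives are bounded, with a bound that depends on the approximation. We then make this bound uniform by means of Proposition~\ref{prop:half}. Finally, we pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $K>0$. After subtracting a constant, $|u|\le K_0:=\osc_{Q_{R,S}}u$ in $Q_{R,S}$. We write
\[
Q':=Q_{3R/4,3S/4}=B\times(t_1,t_2),\qquad\Lambda:=\frac KS+\frac{K^{p-1}}{R^p}+\int_0^1\omega_f(r)\,\frac{dr}r.
\]
Note that $|f|\le K/S\le\Lambda$ in $Q_{R,S}$.

\medskip\noindent\textbf{Step 1: the comparison maps.} For small $\eps>0$, let $\psi_\eps$, $\sigma_\eps$ and $f_\eps$ be the standard space-time mollifications of $u$, $A(x,Du)$ and $f$. They are smooth on $\overline{Q'}$ and satisfy
\begin{equation}\label{eq:moll}
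\partial_t\psi_\eps-\dv\sigma_\eps=f_\eps.
\end{equation}
Moreover $|\psi_\eps|\le K_0$ and $|f_\eps|\le K/S$, and the mixed differences of $f_\eps$ in $Q'$ are bounded by $\omega_f$.

We first prepare an initial datum. For $\delta>0$, let $w$ be the unique minimizer of
\[
\int_BF(x,Dw)\,dx+\frac1{2\delta}\int_B|w-\psi_\eps(\cdot,t_1)|^2\,dx
\]
among the functions in $L^2(B)\cap\big(\psi_\eps(\cdot,t_1)+W_0^{1,p}(B)\big)$. Truncation at $\pm K_0$ does not increase this functional, so $|w|\le K_0$. Hence
\[
\dv A(x,Dw)=\delta^{-1}\big(w-\psi_\eps(\cdot,t_1)\big)\in L^\infty(B).
\]
Using $\psi_\eps(\cdot,t_1)$ as a competitor, we can fix $\delta$ so small that $\|w-\psi_\eps(\cdot,t_1)\|_{L^2(B)}^2\le\eps$.

By the theory of monotone operators \cite[Chapter 2, Section 1]{Lions}, there is a solution $u_\eps\in C^0([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W^{1,p}(B))$ of
\[
\begin{cases}
\partial_tu_\eps-\dv A(x,Du_\eps)=f_\eps&\text{in }Q',\\
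u_\eps=\psi_\eps&\text{on }\partial B\times(t_1,t_2),\\
u_\eps(\cdot,t_1)=w&\text{in }B.
\end{cases}
\]
Comparison with $\pm(K_0+(t-t_1)\sup|f_\eps|)$ gives $|u_\eps|\le2K$. Let $C_\eps$ be an upper bound in $Q'$ for $|\partial_t\psi_\eps|$, $|\partial_tf_\eps|$ and $|f_\eps|+|\dv A(x,Dw)|$. Comparison with $w\pm C_\eps(t-t_1)$ gives $|u_\eps(\cdot,t_1+h)-w|\le C_\eps h$. Comparing next $u_\eps(x,t+h)$ with $u_\eps(x,t)\pm C_\eps h(1+t-t_1)$, we find
\[
\partial_tu_\eps\in L^\infty(Q').
\]
As in Section~\ref{sec:apriori}, we work with the continuous representative of $u_\eps$.

\medskip\noindent\textbf{Step 2: a uniform bound for $\partial_tu_\eps$.} For $\theta\in[\frac12,\frac34]$ set
\[
\Psi(\theta):=\|\partial_tu_\eps\|_{L^\infty(Q_{\theta R,\theta S})}.
\]
Fix $\frac12\le\theta_1<\theta_2\le\frac34$. With a constant $c_4\ge1$ to be chosen, define
\[
M:=\Psi(\theta_2)+\frac{c_4\Lambda}{(\theta_2-\theta_1)^p},\qquad\tau:=\frac{4K}M,\qquad\rho:=\left(\frac{(4K)^{p-1}}M\right)^{1/p},\qquad b:=\frac{4K}\rho.
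\]
By the definition of $\Lambda$, if $c_4$ is large enough in terms of $p$ and $R_0$, then
\begin{equation}\label{eq:fit}
2R_0\rho\le(\theta_2-\theta_1)R,\qquad2R_0\tau\le(\theta_2-\theta_1)S.
\end{equation}
Let $(\bar x,\bar t)\in Q_{\theta_1R,\theta_1S}$ be a point at which $u_\eps$ is differentiable in time; almost every point has this property. For $(y,s)\in\C_{2R_0}$, the point $(x,t):=(\bar x+\rho y,\bar t+\tau s)$ lies in $Q_{\theta_2R,\theta_2S}$ by \eqref{eq:fit}. We set
\begin{gather*}
\hat u(y,s):=\frac1{4K}\left(u_\eps(x,t)-\int_{\bar t}^tf_\eps(\bar x,t')\,dt'\right),\\
\hat F(y,\xi):=b^{-p}F(x,b\xi),\qquad\hat f(y,s):=\frac{f_\eps(x,t)-f_\eps(\bar x,t)}M.
\end{gather*}
Since $\tau/(4K)=\rho b^{1-p}=1/M$, we have
\[
\hat u_s-\dv_yD_\xi\hat F(y,D\hat u)=\hat f\qquad\text{in }\C_{2R_0}.
\]
The integrand $\hat F$ satisfies \eqref{eq:H0}--\eqref{eq:H2} with the same $L$ and $\alpha$, and with $\mu/b=\mu\rho/(4K)\le1$ in place of $\mu$. Furthermore,
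\[
|\hat u|\le\frac{2K+K}{4K}<1,\qquad|\hat u_s|\le\frac{\Psi(\theta_2)+\Lambda}M\le1,\qquad|\hat f|\le\frac2{c_4}.
\]
As $\rho\le R$ and $\tau\le S$, for $0<r\le1$ we also have
\[
\sup_{\C_r}|\hat f(y,s)-\hat f(y,0)|\le\frac{\omega_f(r)}M,\qquad\text{and}\qquad\int_0^1\frac{\omega_f(r)}M\,\frac{dr}r\le\frac1{c_4}.
\]
If in addition $c_4\ge2/\eps_0$, Proposition~\ref{prop:half} gives $|\hat u_s(0,0)|\le\frac12$. Hence $|\partial_tu_\eps(\bar x,\bar t)|\le\frac12M+\Lambda$, and so
\[
\Psi(\theta_1)\le\frac12\Psi(\theta_2)+\frac{c\Lambda}{(\theta_2-\theta_1)^p}.
\]
By Step 1, $\Psi$ is bounded. Thus Lemma~\ref{lem:iter} yields
\begin{equation}\label{eq:unif}
\|\partial_tu_\eps\|_{L^\infty(Q_{R/2,S/2})}\le c\Lambda.
\end{equation}

\medskip\noindent\textbf{Step 3: the conclusion.} Subtract \eqref{eq:moll} from the equation for $u_\eps$ and test with $e_\eps:=u_\eps-\psi_\eps$. For every $t\in(t_1,t_2]$ we get
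\[
\frac12\|e_\eps(\cdot,t)\|_{L^2(B)}^2+\int_{t_1}^t\!\int_B\langle A(Du_\eps)-\sigma_\eps,De_\eps\rangle\,dz\le\frac\eps2.
\]
As $\eps\to0$, we have $D\psi_\eps\to Du$ in $L^p(Q')$, while both $\sigma_\eps$ and $A(D\psi_\eps)$ converge to $A(Du)$ in $L^{p'}(Q')$. The growth and coercivity of $A$, together with Young's inequality, then show that $Du_\eps$ is bounded in $L^p(Q')$. By monotonicity,
\[
\sup_{t_1<t<t_2}\|e_\eps(\cdot,t)\|_{L^2(B)}^2\le\eps+2\,\|A(D\psi_\eps)-\sigma_\eps\|_{L^{p'}(Q')}\|De_\eps\|_{L^p(Q')}\longrightarrow0.
\]
Therefore $u_\eps\to u$ in $L^2(Q')$, and \eqref{eq:estimate} follows from \eqref{eq:unif}.
\end{proof}

\section{Consequences: proof of Theorem \ref{thm:convex} and Corollary \ref{cor:front}}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The statement is local, so we may assume $|Du|\le\rho$ for some $\rho>0$. Since $u\in C^0((0,T);L^2_{loc}(\Omega))$, the solution is then locally bounded. We may also assume $\alpha<1$. Subtracting an affine function from $G$ does not change the equation, so we take $G\ge G(0)=0$.

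Let $\phi\in C_0^\infty(B_{3\rho};[0,1])$ be equal to $1$ on $B_{2\rho}$. As $G$ is convex and of class $C^1$, in the sense of distributions we have
\[
D^2(\phi G)=\phi D^2G+D\phi\otimes DG+DG\otimes D\phi+GD^2\phi\ge-C_0\,\mathbf 1_{\{|\xi|\ge2\rho\}}\,\mathrm{Id}
\]
for some $C_0>0$. The function $W(\xi):=(|\xi|-\rho)_+^2$ is convex, and $D^2W\ge\mathrm{Id}$ for $|\xi|\ge2\rho$. Hence $\phi G+C_0W$ is convex. Define
\[
F:=\phi G+(C_0+1)W.
\]
The field $D(\phi G)$ is compactly supported and $\alpha$-H\"older continuous. By Lemma~\ref{lem:model} applied to $W$, the integrand $F$ satisfies \eqref{eq:H0}--\eqref{eq:H2} with $p=2$, $\mu=2\rho$ and a suitable $L$. Since $DF=DG$ on $\overline B_\rho$, Theorem~\ref{thm:main} applies to $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:front}]
By Theorem~\ref{thm:main}, Lemma~\ref{lem:model} and a rescaling of Lemma~\ref{lem:holder}, $u$ is continuous and $M<\infty$. Fix $t\in(t_1,t_2)$ such that $\rho:=r-M(t-t_1)/\delta>0$. The functions
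\[
w_\pm(x):=u(x,t_1)\pm\delta\,(|x-x_1|-\rho)_+
\]
are $\nu$-Lipschitz in $B_r(x_1)$, so they are stationary solutions of \eqref{eq:model}. For $t_1\le s\le t$ we have
\[
|u(\cdot,s)-u(\cdot,t_1)|\le M(t-t_1)=\delta(r-\rho).
\]
Hence $w_-\le u\le w_+$ on the parabolic boundary of $B_r(x_1)\times(t_1,t)$. By comparison, these inequalities hold in the whole cylinder. Since $w_-=w_+=u(\cdot,t_1)$ in $B_\rho(x_1)$, the claim follows.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

The first two examples are solutions of \eqref{eq:model} with $\nu>0$, defined near the origin of $\R^{n+1}$.

\begin{exa}[\emph{The time derivative can jump}]\label{ex:wave}
Let $p>1$ and $V>0$. Let $U(s)=0$ for $s\le0$, and for small $s>0$ let $U$ solve
\[
U'=\nu+(VU)^{1/(p-1)},\qquad U(0)=0.
\]
The flux of $u(x,t):=U(x_1+Vt)$ is the Lipschitz field $Vu\,e_1$, whose divergence is $u_t$. Thus $u$ solves \eqref{eq:model} with $f=0$, and $u_t$ jumps from $0$ to $V\nu$ across a front moving with speed $V$. In Corollary~\ref{cor:front}, applied to a ball that touches the front from the stagnant side, we can take $\delta=\nu$. Then $M/\delta\to V$ as $t_2\downarrow t_1$.
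\end{exa}

\begin{exa}[\emph{Continuity of the datum is not enough}]
We adapt the classical example for the heat equation; see \cite[Proposition 1.1]{KK} for related ones. Let $p=2$ and
\[
\varrho:=(x_1^4+t^2)^{1/4},\qquad v(x_1,t):=\big(t+\tfrac12x_1^2\big)\log\log\frac1\varrho,\qquad f:=v_t-v_{x_1x_1}.
\]
Near the origin $|v_{x_1}|<\nu$, so $u:=2\nu x_1+v$ solves \eqref{eq:model}. Since $t+\frac12x_1^2$ is caloric, differentiation gives
\[
|f|\le\frac c{\log(1/\varrho)},\qquad|f_{x_1}|+|f_t|\le\frac c{\varrho^2}.
\]
For two points at a small distance $r$, we use the first bound if one of them has $\varrho\le r^{1/4}$, and the second otherwise. It follows that $f$ has modulus of continuity $c/\log(1/r)$. However, $u_t=\log\log(1/\varrho)+O(1)$ is unbounded.
\end{exa}

In the last two examples $n=p=2$ and $f=0$. We write $(x,y)$ for points of $\Omega:=(0,1)\times(-1,1)$ and set
\[
H(\xi):=(|\xi|-1)_+\frac\xi{|\xi|},\qquad y_k:=2^{-k},\qquad\eps_k:=2^{-k-2}.
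\]
The strips $S_k:=\{|y-y_k|<\eps_k\}$ are disjoint and accumulate at $\{y=0\}$. We fix $\psi\in C_0^\infty((-1,1);[0,1])$ with $\psi(0)=1$. Outside the strips we take $A=H$ and $u=0$. In both examples $u$ is continuous and $|Du|\le1$, so that $H(Du)=0$. Both $u$ and its flux are smooth in each strip, vanish near its edges, and are uniformly bounded. Hence it suffices to check the equation strip by strip.

\begin{exa}[\emph{Uniform continuity of $A$ is not enough}]
Let $\gamma_k\in\mathbb C$ be the root of $\gamma^2-k\gamma=ik$ that tends to $-i$ as $k\to\infty$. We only use the strips with $k$ so large that $|\gamma_ke^{\gamma_kx}|\le2$ for $x\in[0,1]$. Given $a_k>0$, let $\phi_k(s)$ be the truncation of $s/a_k$ at the levels $\pm2k^{-1/2}$. In $S_k$ define
\[
b_k:=(1,-k(y-y_k)),\qquad A:=H(\xi)+\phi_k(\langle b_k,\xi\rangle)\,b_k.
\]
This field has a convex potential satisfying \eqref{eq:H0}, and \eqref{eq:H2} holds with $\mu=2$. The functions $\phi_k$ are uniformly equicontinuous, because $\sup|\phi_k|\to0$. Hence $A$ is uniformly continuous in $\xi$, uniformly in $(x,y)$. In $S_k$ we set
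\[
u:=a_kk^{-1/2}\,\psi_k\operatorname{Re}Z_k,\qquad\psi_k:=\psi\left(\frac{e^{kx}(y-y_k)}{\eps_k}\right),\qquad Z_k:=e^{\gamma_kx+ikt/a_k},
\]
with $a_k\to0$ so fast that $|Du|\le1$. Since $\langle b_k,D\psi_k\rangle=0$ and $\dv b_k=-k$, the flux is $k^{-1/2}\psi_k\operatorname{Re}(\gamma_kZ_k)\,b_k$, and its divergence is
\[
k^{-1/2}\psi_k\operatorname{Re}\big((\gamma_k^2-k\gamma_k)Z_k\big)=k^{1/2}\psi_k\operatorname{Re}(iZ_k)=u_t.
\]
So $u$ solves \eqref{eq:main}, and $u_t$ is unbounded near every point with $y=0$.
\end{exa}

\begin{exa}[\emph{The potential is needed}]
In $S_k$ define
\[
A:=H(\xi)+k(y-y_k)(-\xi_2,\xi_1),\qquad u:=a\,\eps_k\,\psi\left(\frac{y-y_k}{\eps_k}\right)\sin\frac{x+kt}{\eps_k},
\]
where the constant $a>0$ is so small that $|Du|\le1$. The term added to $H$ is linear and skew-symmetric in $\xi$, with bounded coefficients. Hence $A$ is monotone and satisfies \eqref{eq:H1} and \eqref{eq:H2}. In $S_k$ we have $\dv A(x,y,Du)=ku_x=u_t$. Thus $u$ is a solution, and again $u_t$ is unbounded near every point with $y=0$.
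\end{exa}

\begin{thebibliography}{99}

\bibitem{Akh} Z.~M. Akhmedov, G.~I. Barenblatt, V.~M. Entov, A.~Kh. Mirzadzhan-Zade, \emph{Nonlinear effects in gas filtration}, Izv. AN SSSR Mekh. Zhidk. Gaza 4 (1969), 103--109.

\bibitem{Amb} P. Ambrosio, \emph{Sharp Sobolev regularity for widely degenerate parabolic equations}, arXiv:2407.05432.

\bibitem{AP} P. Ambrosio, A. Passarelli di Napoli, \emph{Regularity results for a class of widely degenerate parabolic equations}, arXiv:2204.05966.

\bibitem{BC} Ph. B\'enilan, M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BDGP} V. B\"ogelein, F. Duzaar, R. Giova, A. Passarelli di Napoli, \emph{Gradient regularity for a class of widely degenerate parabolic systems}, SIAM J. Math. Anal. 56 (2024).

\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations}, J. Math. Pures Appl. 93 (2010), 652--671.

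\bibitem{Brock} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{CF} M. Colombo, A. Figalli, \emph{Regularity results for very degenerate elliptic equations}, J. Math. Pures Appl. 101 (2014), 94--117.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{FS} J. Frehse, S. Schwarzacher, \emph{On regularity of the time derivative for degenerate parabolic systems}, arXiv:1501.04876.

\bibitem{GP} A. Gentile, A. Passarelli di Napoli, \emph{Higher regularity for weak solutions to degenerate parabolic problems}, arXiv:2301.11795.

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, River Edge, 2003.

\bibitem{KK} H. Kim, S. Kim, \emph{Time derivative estimates for degenerate and singular parabolic equations}, arXiv:2612.47013.

\bibitem{KY} T. Kim, H. Yun, \emph{H\"older continuity of the time derivative for parabolic $p$-Laplace equations}, arXiv:2612.42646.

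\bibitem{LU} O.~A. Ladyzhenskaya, N.~N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun, K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{Lind} P. Lindqvist, \emph{The time derivative in a singular parabolic equation}, arXiv:1612.02301.

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Riesz} F. Riesz, \emph{Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood}, J. London Math. Soc. 7 (1932), 10--13.

\bibitem{Str} M. Strunk, \emph{Gradient regularity for widely degenerate parabolic equations}, arXiv:2510.07999.

\end{thebibliography}

\end{document}
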